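# Integral fundamental classes of lattices, algebraic K-theory, and zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every lattice in a linear semisimple Lie group without compact factors has a canonical fundamental class in the homology of the group of points over any real field of definition. The class computes the covolume, and it is integral when the lattice is neat. This removes the hypotheses on rank and on cusps from the K-theory theorem of Kim, Kim and Kuessner, and refines that theorem integrally. It also gives a nonzero K-theoretic volume in every symmetric space. We deduce that covolumes have bounded denominators, and we prove, for all number fields, an integrality statement predicted by Lichtenbaum's conjecture.

## 1. Introduction

Let $k\subset\mathbb R$ be a field and $\mathbf G$ a connected semisimple $k$-group such that $G=\mathbf G(\mathbb R)^\circ$ has no compact factors. Put $G_k=G\cap\mathbf G(k)$. Let $X=G/K$ be the symmetric space, oriented and of dimension $d$. All group (co)homology is that of abstract groups.

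Integrating the volume form $\omega$ over geodesic simplices defines $v\in H^d(G;\mathbb R)$. For a lattice $\Gamma$ of $G$, put $\operatorname{vol}(\Gamma)=\operatorname{vol}(\Gamma'\backslash X)/[\Gamma:\Gamma']$, where $\Gamma'$ is torsion-free of finite index. For $m\ge2$, let $b_m\in H^{2m-1}(SL(\mathbb C);\mathbb R)$ be the Borel class and $r:K_{2m-1}(\mathbb C)\to\mathbb R$ the regulator, normalized as in §4.

### Previous results

Goncharov [Go] attached to a finite-volume hyperbolic manifold of odd dimension $d$ an element of $K_d(\overline{\mathbb Q})\otimes\mathbb Q$ whose regulator is the volume. Kuessner [Ku] treated locally symmetric spaces that are compact or of real rank one. Brown [Br] gave a motivic construction for quotients of products of hyperbolic spaces. For hyperbolic 3-manifolds there are integral refinements, due to Neumann–Yang [NY] and Zickert [Zi].

Kim, Kim and Kuessner [KKK, Theorem 7.2] proved the following. Suppose that $d=2m-1$, that $\Gamma$ has **$\mathbb Q$-rank one**, and that $\rho$ is a representation of $G$ with $\rho^*b_m\ne0$ which sends **every cusp group to a unipotent group**. Then there is an element of $K_d(\overline{\mathbb Q})\otimes\mathbb Q$ with regulator $c_\rho\operatorname{vol}(\Gamma)$, where $c_\rho\neq0$. I know of no such construction for general lattices. The obstacle is that $H_d(\Gamma;\mathbb Q)=0$ when $\Gamma$ is not cocompact.

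### New results

Call a lattice *fine* if each of its elements that has a unipotent positive power is itself unipotent. Fine lattices are torsion-free. Neat lattices are fine, so every lattice has a fine subgroup of finite index [Ra, 6.11].

**Theorem A.** *Every lattice $\Gamma$ of $G$ contained in $G_k$ has a canonical class $[\Gamma]\in H_d(G_k;\mathbb Q)$ with the following properties.*

1. *$\langle v,[\Gamma]\rangle=\operatorname{vol}(\Gamma)$.*
2. *$[\Gamma']=[\Gamma:\Gamma']\,[\Gamma]$ for $\Gamma'\subset\Gamma$ of finite index. The class is invariant under conjugation in $G_k$ and compatible with enlarging $k$.*
3. *If $\Gamma$ is fine, $[\Gamma]$ has a canonical lift to $H_d(G_k;\mathbb Z)$. If $\Gamma$ is also cocompact, this is the image of the usual fundamental class.*
4. *If $k$ is a number field, there is an integer $w>0$, independent of $\Gamma$, such that $w[\Gamma]$ lifts to $H_d(G_k;\mathbb Z)$.*

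By rigidity, $k$ can be taken to be a number field, for a suitable $k$-structure, whenever $\Gamma$ has no Fuchsian factor.

**Theorem B.** *Let $d=2m-1$, let $k\subset F\subset\mathbb C$ be a field, and let $\rho:\mathbf G_F\to SL_n$ be a representation. Write $\rho^*b_m=c_\rho v$.*

1. *Every lattice $\Gamma\subset G_k$ has a canonical invariant $\gamma_\rho(\Gamma)\in K_d(F)\otimes\mathbb Q$ with $r(\gamma_\rho(\Gamma))=c_\rho\operatorname{vol}(\Gamma)$. If $\Gamma$ is fine, the invariant lifts canonically to $K_d(F)\otimes\mathbb Z[1/m!]$.*
2. *Some complex representation has $c_\rho\neq0$ if and only if $X$ is real hyperbolic space or $SL_3(\mathbb R)/SO(3)$.*

Part 1 contains the theorem of [KKK]: take $\mathbf G$ simply connected and pull $\Gamma$ back. It makes no assumption on the rank or the cusps.

Part 2 corrects the longer list of spaces given in [Ku] and quoted in [KKK]. For instance, that list contains the standard representation of $SL_4(\mathbb C)$, with $d=15$. But the primitive class of degree 15 vanishes on $SU(4)$. Also, a $\mathbb Q$-rank one cusp group in $SL_3(\mathbb R)$ has cohomological dimension 4, so it is not unipotent. The hypotheses of [KKK, Theorem 7.2] therefore hold only for real hyperbolic manifolds.

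For other spaces a different invariant is needed. Let $X_u$ be the compact dual of $X$, with the corresponding metric. Let $\delta=\operatorname{rk}\mathbf G_{\mathbb C}-\operatorname{rk}K$, and let $2m_1-1,\dots,2m_\delta-1$ be the degrees of the odd generators of $H^*(X_u;\mathbb Q)$. Form the commutative polynomial algebra
$$\mathcal K=\operatorname{Sym}_{\mathbb Q}\Big(\bigoplus_{m\ge2}K_{2m-1}(\overline{\mathbb Q})\otimes\mathbb Q\Big),$$
and extend $r$ to a ring homomorphism $\mathcal K\to\mathbb R$.

**Theorem C.** *Let $k$ be a number field. Every lattice $\Gamma\subset G_k$ has a canonical invariant $\gamma(\Gamma)\in\mathcal K$, lying in the image of $\bigotimes_{i=1}^\delta (K_{2m_i-1}(\overline{\mathbb Q})\otimes\mathbb Q)$, such that*
$$r(\gamma(\Gamma))=\operatorname{vol}(\Gamma)/\operatorname{vol}(X_u).$$
*The invariants of all lattices in $G_k$ generate a finitely generated subgroup of $\mathcal K$.*

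For example, lattices in $SO(p,q)$ with $p,q$ odd give nonzero elements of $K_{p+q-1}(\overline{\mathbb Q})\otimes\mathbb Q$, in every $\mathbb Q$-rank.

**Corollary D.** *Let $k$ be a number field. The covolumes of all lattices in $G_k$ generate a finitely generated subgroup of $\mathbb R$. If $\mathbf G$ is adjoint, then in each of the following families the covolumes are integer multiples of a single number:*

1. *the lattices of $G$ commensurable with a given lattice in $G_k$;*
2. *the quasi-arithmetic lattices of $PO(n,1)$, $n\ge4$, with ambient $k$-group $\mathbf G$.*

For arithmetic hyperbolic lattices, part 1 is due to Borel [Bo81] in dimension 3 and to Emery [Em] in higher dimensions. Emery proved part 2 for torsion-free lattices and left the case with torsion open, in the last remark of his introduction.

For arithmetic lattices, Prasad's volume formula and Borel's theorem on zeta values already express volumes through regulators, up to unspecified rational factors. Theorems A–C use neither result, and they control denominators. The implication can therefore be reversed, and it yields new arithmetic information.

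Let $F$ be a number field with $r_1$ real and $r_2$ complex places. Let $\Sigma_m$ consist of one embedding for each complex place, together with the real embeddings if $m$ is odd. Put $d_m=|\Sigma_m|$, and let $\xi_{m,1},\dots,\xi_{m,d_m}$ be a basis of $K_{2m-1}(F)$ modulo torsion. Set
$$R_m(F)=\big|\det\big(\pi\, r(\tau\xi_{m,i})\big)_{\tau\in\Sigma_m,\,i}\big|,\qquad w_m(F)=|H^0(F,\mathbb Q/\mathbb Z(m))|.$$
Up to a unit of $\mathbb Z[1/m!]$, $R_m(F)$ is the usual Borel regulator. Let $\zeta_F^*(1-m)$ be the leading Taylor coefficient of $\zeta_F$ at $1-m$.

Borel [Bo77] proved that $\zeta_F^*(1-m)/R_m(F)$ is rational. Lichtenbaum's conjecture predicts that $w_m(F)\zeta_F^*(1-m)/R_m(F)$ equals $|K_{2m-2}(\mathcal O_F)|$, up to such a unit. This is known in special cases, notably for abelian $F$ (see [HK]) and for totally real $F$ with $m$ even (via [Wi]). It is open in general, and I know of no earlier bound on the denominators that holds for all $F$.

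**Theorem E.** *For each $n\ge2$ there is a positive integer $C_n$, with no prime factor greater than $n$, such that for every number field $F$,*
$$C_n^{[F:\mathbb Q]}\prod_{m=2}^n\frac{w_m(F)\,\zeta_F^*(1-m)}{R_m(F)}\in\mathbb Z .$$
*Moreover, $w_2(F)\zeta_F^*(-1)/R_2(F)\in2^{r_1}\mathbb Z$.*

The last assertion extends Serre's integrality theorem for $\zeta_F(-1)$ [Se, §3.7] from totally real fields to all number fields. For $n\geq 3$ the theorem controls the product, not each factor.

### Method

We divide the stabilizers at infinity by unipotent radicals. For $\Gamma$, this makes the boundary have codimension at least two. For $G_k$, it does not change homology.

The first step is a chain-level form of Zucker's reductive Borel–Serre compactification and of its categorical model [J]. The second is the classical "centre kills" argument. Compare [CJ] for $GL_n$ and [Em] for hyperbolic cusps. Both steps are proved below.

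## 2. Two chain complexes

Write $N_P$ for the unipotent radical of a parabolic subgroup $P$. Recall that $P\subset Q$ implies $N_Q\subset N_P$.

A *system* $(\Lambda,\mathcal P)$ consists of a subgroup $\Lambda\subset G$ and a $\Lambda$-stable set $\mathcal P$ of parabolic $\mathbb R$-subgroups, with $\mathbf G\in\mathcal P$. A *$p$-simplex* is a chain $\sigma=(P_0\subsetneq\dots\subsetneq P_p)$ in $\mathcal P$. Put
$$\Lambda_\sigma=\Lambda\cap P_0,\qquad U_\sigma=\Lambda\cap N_{P_p}.$$
Then $\Lambda_\sigma$ is the stabilizer of $\sigma$, and $U_\sigma$ is normal in it. For every face $\tau$ of $\sigma$ we have $U_\sigma\subset U_\tau$.

Define double complexes, summing over all $p$-simplices:
$$\widetilde C_{p,q}=\bigoplus_\sigma\mathbb Z[\Lambda^{q+1}],\qquad \widetilde D_{p,q}=\bigoplus_\sigma\mathbb Z[(U_\sigma\backslash\Lambda)^{q+1}].$$
The differentials are the alternating sums of omissions. In $\widetilde D$, passing from $\sigma$ to a face $\tau$ uses the projection $U_\sigma\backslash\Lambda\to U_\tau\backslash\Lambda$. An element $g\in\Lambda$ acts by $\sigma\mapsto g\sigma$, together with $h\mapsto gh$ or $U_\sigma h\mapsto U_{g\sigma}gh$.

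Let $C_\Lambda$ and $D_\Lambda$ be the $\Lambda$-coinvariants of the total complexes. Let $C'_\Lambda$ and $D'_\Lambda$ be the subcomplexes on the simplices with $P_p\ne\mathbf G$. There is a projection
$$(C_\Lambda,C'_\Lambda)\to(D_\Lambda,D'_\Lambda).\tag{1}$$
It is natural for inclusions of systems and for central isogenies.

Since $\mathcal P$ has a largest element, $\widetilde C$ is a free resolution of $\mathbb Z$. Hence $H_*(C_\Lambda)=H_*(\Lambda)$. The group $\Lambda_\sigma/U_\sigma$ acts freely on $U_\sigma\backslash\Lambda$. Filtering by $p$ therefore gives spectral sequences
$$E^1_{pq}(C_\Lambda)=\bigoplus_{\sigma\bmod\Lambda}H_q(\Lambda_\sigma),\qquad E^1_{pq}(D_\Lambda)=\bigoplus_{\sigma\bmod\Lambda}H_q(\Lambda_\sigma/U_\sigma),\tag{2}$$
and likewise for the primed complexes.

Call the system *contracting* if $H_*(\Lambda_\sigma;\mathbb Z)\to H_*(\Lambda_\sigma/U_\sigma;\mathbb Z)$ is bijective for every $\sigma$. In that case (1) induces isomorphisms on absolute and relative homology.

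**Lemma 1.** *Suppose $\mathbf G_{\mathbb R}$ is a product of groups $\mathbf G_j$ defined over fields $k_j\subset\mathbb R$. Let $\Lambda=\prod_j(G_j)_{k_j}$, and suppose each member of $\mathcal P$ is a product of parabolic $k_j$-subgroups. Then the system $(\Lambda,\mathcal P)$ is contracting.*

*Proof.* Fix $\sigma$, and write $P_p=\prod Q_j$ and $U=U_\sigma=\prod N_{Q_j}(k_j)$. Take a maximal $k_j$-split torus in the $j$-th factor of $P_0$. It has a cocharacter $\lambda_j$ which centralizes a Levi subgroup of $Q_j$ and has positive weights on $\operatorname{Lie}N_{Q_j}$.

Put $t=(\lambda_j(2))_j$. This lies in $\Lambda_\sigma$, because $\lambda_j(\mathbb R_{>0})$ is connected. Its image in $\Lambda_\sigma/U$ is central.

We claim that for $q>0$, $H_q(U;\mathbb Z)$ is a $\mathbb Q$-vector space annihilated by a polynomial in $t$ with roots in $\{2,4,8,\dots\}$. The weight filtration is a finite central series of $U$. Its quotients are $\mathbb Q$-vector spaces $V$ on which $t$ acts by a scalar $2^i$ with $i\ge1$. The claim holds for such $V$, since $H_q(V;\mathbb Z)=\bigwedge^q_{\mathbb Q}V$ for $q>0$. It follows for $U$ by induction, using the spectral sequence $H_a(U/V)\otimes H_b(V)\Rightarrow H_{a+b}(U)$ of a central extension.

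Thus $t-1$ is an automorphism of the $\Lambda_\sigma/U$-module $H_q(U)$ for $q>0$. Since $t$ is central, $t-1$ induces zero on $H_*(\Lambda_\sigma/U;H_q(U))$. These groups therefore vanish, and the Hochschild–Serre spectral sequence proves the lemma. ∎

## 3. Proof of Theorem A

Let $\mathcal P_\Gamma$ be the set of parabolic $\mathbb R$-subgroups $P$ such that $\Gamma\cap N_P$ is cocompact in $N_P(\mathbb R)$. It depends only on the commensurability class of $\Gamma$. If $\Gamma\subset G_k$, every such $P$ is defined over $k$: the group $\Gamma\cap N_P$ is Zariski dense in $N_P$, and $P$ is the normalizer of $N_P$.

Until §3.4, assume that $\Gamma$ is fine. The subscript $\Gamma$ refers to the system $(\Gamma,\mathcal P_\Gamma)$.

### 3.1. The geometric input

The adjoint map sends $\Gamma$ isomorphically onto a fine lattice. It also identifies the subgroups $\Gamma\cap N_P$ with those of the image, because an element with unipotent image has a unipotent power. So in §§3.1–3.2 we may take $\mathbf G$ adjoint.

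Write $G=\prod G_j$, where each projection $\Gamma_j$ is an irreducible lattice and $\Gamma$ has finite index in $\prod\Gamma_j$ [Ra, 5.22]. There are three kinds of factors.

* $\Gamma_j$ is cocompact. Put $k_j=\mathbb R$, $\mathcal P_j=\{\mathbf G_j\}$ and $\overline X_j=X_j$.
* $\Gamma_j$ is not cocompact and $G_j$ has real rank at least two. By Margulis [Ma], $\Gamma_j$ is an arithmetic subgroup of $\mathbf G_j(\mathbb Q)$ for some $\mathbb Q$-structure. Put $k_j=\mathbb Q$.
* $\Gamma_j$ is not cocompact and $G_j$ has real rank one. Choose a countable field of definition $k_j\subset\mathbb R$ with $\Gamma_j\subset\mathbf G_j(k_j)$.

In the last two cases, let $\mathcal P_j$ consist of all parabolic $k_j$-subgroups, and let $\overline X_j$ be the Borel–Serre bordification over $k_j$. Put
$$\Lambda_0=\prod(G_j)_{k_j},\qquad\mathcal P_0=\prod\mathcal P_j,\qquad\overline X=\prod\overline X_j.$$
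The system $(\Lambda_0,\mathcal P_0)$ is contracting and contains $(\Gamma,\mathcal P_\Gamma)$. We use three standard facts, each of which passes to products.

**(a)** [BS, §§5, 7] The space $\overline X=\bigsqcup_{P\in\mathcal P_0}e(P)$ is a manifold with corners, with interior $e(\mathbf G)=X$. The group $\Lambda_0$ acts on it smoothly. Each face is a product $e(P)=N_P(\mathbb R)\times X_P$, with $X_P$ diffeomorphic to a Euclidean space and $N_P(\mathbb R)$ acting by left translation.

The closure $\bar e(P)=\bigcup_{P'\subset P}e(P')$ is a manifold with corners with interior $e(P)$, so it is contractible. The intersection $\bar e(P)\cap\bar e(P')$ is empty or equals $\bar e(P\cap P')$.

**(b)** The open subset $\overline X_\Gamma=\bigcup_{P\in\mathcal P_\Gamma}e(P)$ has the same face structure, and $\Gamma$ acts on it properly and cocompactly. For arithmetic factors this is [BS, 9.3]. For rank one factors, $\overline X_\Gamma$ adds a horosphere at each cusp, and this is the cusp decomposition of [GR]. So $M=\Gamma\backslash\overline X_\Gamma$ is a compact oriented manifold with corners.

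**(c)** The form $\omega$ extends smoothly to $\overline X$. Indeed, let $t_\alpha\ge0$ be the corner coordinates along $e(P)$, indexed by the simple roots of the split component of $P$. The horospherical formula for Haar measure [Bo74, §4] gives
$$\omega=\Big(\bigwedge_\alpha t_\alpha^{c_\alpha}\frac{dt_\alpha}{t_\alpha}\Big)\wedge\omega_P .$$
Here $\omega_P$ is a smooth form on $e(P)$, and $\sum c_\alpha\alpha$ is the sum of the weights on $\operatorname{Lie}N_P$. Each $c_\alpha$ is a positive integer.

### 3.2. Two lemmas

**Lemma 2.** *The map $H_d(D_\Gamma)\to H_d(D_\Gamma,D'_\Gamma)$ is an isomorphism.*

*Proof.* Let $\sigma=(P_0\subsetneq\dots\subsetneq P_p)$ with $P_p\neq\mathbf G$, and put $N=N_{P_p}(\mathbb R)$. By (a), $\dim e(P_0)\le d-p-1$. Hence $N\backslash e(P_0)$ is a Euclidean space of dimension at most $d-p-2$.

By (b), $\Gamma_\sigma/U_\sigma$ acts properly on $U_\sigma\backslash e(P_0)$. This space is a bundle over $N\backslash e(P_0)$ with compact fibre $U_\sigma\backslash N$. So the action on $N\backslash e(P_0)$ is proper too.

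The group $\Gamma_\sigma/U_\sigma$ is torsion-free. Indeed, if $g\in\Gamma$ and $g^a\in N$ with $a\geq1$, then $g$ is unipotent, and $\log g=a^{-1}\log g^a\in\operatorname{Lie}N$.

The action is therefore free, and $H_q(\Gamma_\sigma/U_\sigma)=0$ for $p+q>d-2$. By (2), $H_d(D'_\Gamma)=H_{d-1}(D'_\Gamma)=0$. ∎

Call a map from $\widetilde C$ to smooth singular chains *carried* if it sends the summand of each $\sigma$ to chains in $\bar e(P_p)$. The complex $\widetilde C$ is free over the group ring, and the closed faces are acyclic. By the acyclic carrier theorem there is an equivariant, augmentation-preserving, carried chain map. It is unique up to an equivariant carried homotopy. Denote it by $\phi_\Gamma$ for $(\Gamma,\overline X_\Gamma)$ and by $\phi_0$ for $(\Lambda_0,\overline X)$.

**Lemma 3.** *The map $\phi_\Gamma$ induces an isomorphism $H_*(C_\Gamma,C'_\Gamma)\cong H_*(M,\partial M)$.*

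*Proof.* For a downward closed subset $I\subset\mathcal P_\Gamma$, let $\widetilde C_I$ be the subcomplex on the simplices in $I$. It has the homology of the poset $I$. We claim that $\phi_\Gamma$ maps it quasi-isomorphically to the singular complex of $\bigcup_{P\in I}e(P)$.

If $I$ has a largest element, both sides have the homology of a point. The intersection of two such subsets is empty or again has a largest element. Mayer–Vietoris and induction on the number of generators prove the claim for finitely generated $I$. The general case follows by a direct limit, since the faces form a locally finite family.

Apply the claim to $\mathcal P_\Gamma$ and to $\mathcal P_\Gamma\setminus\{\mathbf G\}$. The complexes involved are nonnegatively graded and free over $\mathbb Z\Gamma$, so taking coinvariants preserves the quasi-isomorphisms. ∎

### 3.3. The class and its volume

Let $(\Lambda,\mathcal P)$ be any contracting system containing $(\Gamma,\mathcal P_\Gamma)$. Define $[\Gamma]_\Lambda\in H_d(\Lambda;\mathbb Z)$ as the image of $[M,\partial M]$ under
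$$H_d(M,\partial M)\cong H_d(C_\Gamma,C'_\Gamma)\to H_d(D_\Gamma,D'_\Gamma)\cong H_d(D_\Gamma)\to H_d(D_\Lambda)\cong H_d(C_\Lambda).$$
This is natural in the contracting system. It also has the following property.

$(*)$ *The classes $[\Gamma]_\Lambda$ and $[M,\partial M]$ have the same image in $H_d(C_\Lambda,C'_\Lambda)$.*

Indeed, by construction they have the same image in $H_d(D_\Lambda,D'_\Lambda)$, and (1) is an isomorphism on relative homology.

Define $[\Gamma]$ by taking $\Lambda=G_k$ and $\mathcal P$ the set of all parabolic $k$-subgroups. This system is contracting by Lemma 1.

We now compute $\langle v,[\Gamma]\rangle$. The adjoint Lie group, with all its real parabolic subgroups, is also a contracting system. By naturality, $[\Gamma]$ and $[\Gamma]_{\Lambda_0}$ have the same image in its homology. So it suffices to evaluate $v$ on $[\Gamma]_{\Lambda_0}$.

By (c) and Stokes' theorem,
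$$\bar v(z)=\int_{\phi_0(z)}\omega$$
is a $d$-cocycle on $C_{\Lambda_0}$. It vanishes on $C'_{\Lambda_0}$, because proper faces have dimension less than $d$. Its absolute class is $v$. This is because any two equivariant augmentation-preserving chain maps from a free resolution to the smooth chains of $\overline X$ are equivariantly homotopic.

The restriction of $\phi_0$ to the complex of $\Gamma$ is homotopic to $\phi_\Gamma$, by an equivariant homotopy carried by the faces of $\overline X$. Hence $(*)$ gives
$$\langle v,[\Gamma]_{\Lambda_0}\rangle=\langle\bar v,[M,\partial M]\rangle=\int_M\omega=\operatorname{vol}(\Gamma).$$

### 3.4. End of the proof

A finite covering multiplies the relative fundamental class by its degree. So $[\Gamma']=[\Gamma:\Gamma'][\Gamma]$ for fine lattices. For an arbitrary lattice, choose a fine subgroup $\Gamma'$ of finite index and put $[\Gamma]=[\Gamma']/[\Gamma:\Gamma']$. Intersecting two choices shows that this is well defined.

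Compatibility with conjugation and field extension follows from naturality. For cocompact $\Gamma$ we have $\mathcal P_\Gamma=\{\mathbf G\}$, and the construction gives the usual class. This proves parts 1–3.

For part 4 we use Minkowski's argument. Embed $G_k$ in $GL_N(\mathbb Q)$ by restriction of scalars. Let $o(\Gamma)$ be the order of $[\Gamma]$ modulo the image of integral homology. We use the following observation.

$(**)$ *If $p$ is odd, a matrix over $\overline{\mathbb Z}_p$ that is congruent to $1$ modulo $p$ and has a unipotent power is unipotent.*

Indeed, its eigenvalues are roots of unity congruent to $1$ modulo $p$, and so they equal $1$.

Since $\Gamma$ is finitely generated, it can be reduced modulo every large prime $p$. The kernel is fine by $(**)$. Hence $o(\Gamma)$ divides
$$|GL_N(\mathbb F_p)|=p^{N(N-1)/2}\prod_{i=1}^N(p^i-1)$$
for all large $p$. Suppose a prime power $\ell^a$ divides $o(\Gamma)$. By Dirichlet's theorem, choose a large prime $p\equiv2\pmod{\ell^a}$ if $\ell$ is odd, and $p\equiv3\pmod{2^a}$ if $\ell=2$. It follows that $o(\Gamma)$ divides $w=\prod_{i=1}^N(2^i-1)(3^i-1)$. ∎

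## 4. Regulators and the compact dual

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with involution $\theta$. Let $G_u\subset\mathbf G(\mathbb C)$ be the compact form with Lie algebra $\mathfrak k\oplus i\mathfrak p$, and put $X_u=G_u/K$.

The identification $\mathfrak p\cong i\mathfrak p$ matches invariant forms on $X$ and $X_u$. With the van Est isomorphism, it gives a ring homomorphism
$$j:H^*(X_u;\mathbb R)\to H^*(G;\mathbb R),$$
natural in $(G,K)$. It sends the top class of integral $1$ to $v/\operatorname{vol}(X_u)$.

Let $A$ be the image of $H^*(BK;\mathbb Q)$ in $H^*(X_u;\mathbb Q)$. Up to sign, $j$ sends a characteristic class of $G_u\to X_u$ to the same characteristic class of the universal flat $G$-bundle [Du, Ch. 9]. So $j(A)$ consists of rational multiples of integral classes.

For $G=SL_n(\mathbb C)$ we have $X_u=SU(n)$. Let $x_m\in H^{2m-1}(SU(n);\mathbb Z)$ be the primitive class obtained by suspending the $m$-th Chern class, and put $b_m=j(x_m)$. These classes are stable in $n$ and additive under block sum. The regulator $r$ evaluates $b_m$ on the Hurewicz image.

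For a number field $F$, the group $K_{2m-1}(F)$ is finitely generated, by [Qu] and the localization sequence. By Borel [Bo74], the maps $r\circ\tau$ for $\tau\in\Sigma_m$ give an isomorphism $K_{2m-1}(F)\otimes\mathbb R\cong\mathbb R^{d_m}$.

**Lemma 4.** *For $m\ge2$ there is a positive integer $e_m$ with no prime factor greater than $m$, and there are homomorphisms*
$$\kappa_m:H_{2m-1}(SL(F);\mathbb Z)\to K_{2m-1}(F)\otimes\mathbb Z[1/m!],$$
*natural in the field $F$, with these properties. The values of $e_m\kappa_m$ come from $K_{2m-1}(F)$. For $F=\mathbb C$ we have $r\circ\kappa_m=b_m$. One can take $e_2=2$.*

*Proof.* Write $Y=BSL(F)^+=\Omega^\infty E$, where $E$ is the 1-connected cover of the K-theory spectrum. Consider the Atiyah–Hirzebruch spectral sequence $H_i(E;\pi_t^s)\Rightarrow\pi_{i+t}E$. Its terms vanish for $i<2$. So the kernel and cokernel of the Hurewicz map $h:K_{2m-1}(F)\to H_{2m-1}(E)$ are killed by
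$$e_m=\prod_{t=1}^{2m-3}|\pi_t^s|.$$
By Serre's theorem, $\pi_t^s$ is finite for $t>0$ and has no $p$-torsion for $t<2p-3$. Thus the prime factors of $e_m$ are at most $m$.

Let $s:\widetilde H_*(Y)\to H_*(E)$ be the homology suspension, and put $\kappa_m=h^{-1}s$. This map kills Pontryagin products of classes of positive degree. It sends the Hurewicz image of $\xi\in K_{2m-1}(F)$ to $\xi$.

The class $b_m$ also kills such products, since it is additive under block sum. By the Milnor–Moore theorem, products and Hurewicz images span $H_{2m-1}(Y;\mathbb Q)$. Hence $r\circ\kappa_m=b_m$. ∎

We also view $\kappa_m$ as a cohomology class with coefficients in $K_{2m-1}(F)\otimes\mathbb Q$. For a number field, Lemma 4 and the universal coefficient theorem give
$$e_m\kappa_m=\sum_{i=1}^{d_m}u_{m,i}\,\xi_{m,i},\qquad u_{m,i}\in H^{2m-1}(SL(F);\mathbb Z).\tag{3}$$

Let $\Pi\subset H^*(G_u;\mathbb Q)$ be the space of primitive classes, and let $\Pi^\pm$ be the eigenspaces of $\theta$. We use two classical facts.

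* The space $\Pi$ is spanned by the classes $\rho^*x_m$, where $\rho$ runs over the representations of $G_u$. Indeed, the components of their Chern characters span $H^*(BG_u;\mathbb Q)$, and suspension maps the positive-degree part onto $\Pi$.
* Cartan's theorem for symmetric pairs [GHV, §10.26 and Ch. XI] says that $\dim\Pi^-=\delta$ and
$$H^*(X_u;\mathbb Q)\cong A\otimes\textstyle\bigwedge\Pi^-\tag{4}$$
as $A$-algebras. Under this isomorphism, pullback to $G_u$ is the projection onto $\bigwedge\Pi^-$.

Define $c:X_u\to G_u$ by $c(gK)=g\theta(g)^{-1}$. Conjugate a representation $\rho:\mathbf G_{\mathbb C}\to SL_n$ so that $\rho(G_u)\subset SU(n)$. The map it induces on compact duals is then $\rho\circ c$. So on $G$,
$$\rho^*b_m=j(c^*\rho^*x_m).\tag{5}$$

Since $\theta\circ c$ is the pointwise inverse of $c$, we have $c^*\Pi^+=0$. For $y\in\Pi^-$, the pullback of $c^*y$ to $G_u$ is $y-\theta^*y=2y$. Thus in (4), $c^*y\equiv 1\otimes 2y$ modulo the ideal generated by $A^{>0}$.

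Let $y_1,\dots,y_\delta$ be a homogeneous basis of $\Pi^-$, of degrees $2m_i-1$. By (4), the top-degree part of $A$ is one-dimensional, and it is annihilated by $A^{>0}$. It therefore contains a unique element $a$ with
$$\int_{X_u}a\cup c^*y_1\cup\dots\cup c^*y_\delta=1.\tag{6}$$

## 5. Proofs of Theorems B and C and Corollary D

**Proof of Theorem B.** Put $\gamma_\rho(\Gamma)=\kappa_m(\rho_*[\Gamma])$, using the integral class when $\Gamma$ is fine. Lemma 4 and Theorem A give
$$r(\gamma_\rho(\Gamma))=\langle\rho^*b_m,[\Gamma]\rangle=c_\rho\operatorname{vol}(\Gamma).$$

By (5), some $c_\rho$ is nonzero exactly when $c^*$ is nonzero on the degree $d$ part of $\Pi$. This happens exactly when $\Pi^-$ is nonzero in degree $d$. Since $d=\deg a+\sum\deg y_i$, that is equivalent to $A=\mathbb Q$ and $\delta=1$. By (4), this says that $X_u$ is a rational cohomology sphere.

The space $X_u$ has the same real cohomology as its universal cover. The simply connected compact symmetric spaces that are real cohomology spheres are the spheres and $SU(3)/SO(3)$ [Wo]. ∎

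**Proof of Theorem C.** We first show that $\rho^*x_m\mapsto\rho^*\kappa_m$, for $\rho$ defined over $\overline{\mathbb Q}$, extends to a linear map
$$\kappa:\Pi^{2m-1}\to H^{2m-1}\big(\mathbf G(\overline{\mathbb Q});K_{2m-1}(\overline{\mathbb Q})\otimes\mathbb Q\big).$$

Suppose $\sum q_i\rho_i^*x_m=0$ with $q_i\in\mathbb Q$. The compact dual of $\mathbf G(\mathbb C)/G_u$ is $G_u$, so $\sum q_i\rho_i^*b_m=0$ on $\mathbf G(\mathbb C)$. Give $\mathbf G_{\overline{\mathbb Q}}$ its split $\mathbb Q$-structure. After conjugation, every $\rho_i$ is defined over $\mathbb Q$.

For $z\in H_{2m-1}(\mathbf G(\overline{\mathbb Q}))$, put $\xi=\sum q_i\kappa_m(\rho_{i*}z)$. For every $\tau\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$,
$$r(\tau\xi)=\sum q_i\langle\rho_i^*b_m,\tau_*z\rangle=0.$$
By Borel's theorem, $\xi=0$. So $\kappa$ is well defined.

Now restrict to $G_k$ and put
$$V=j(a)\cup\kappa(y_1)\cup\dots\cup\kappa(y_\delta)\in H^d(G_k;\mathcal K),\qquad\gamma(\Gamma)=\langle V,[\Gamma]\rangle .$$
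The product of the $\kappa(y_i)$ and the product of the $c^*y_i$ are both alternating in the $y_i$. By the normalization (6), $V$ is therefore independent of the basis. Reversing the orientation changes the signs of both $V$ and $[\Gamma]$. So $\gamma(\Gamma)$ is canonical.

By Lemma 4, (5) and (6), we have $r(V)=v/\operatorname{vol}(X_u)$. Theorem A(1) gives the regulator formula.

Finally, the $y_i$ can be expressed through finitely many representations, all defined over one number field $F\supset k$. By (3) and the description of $j(A)$, the class $V$ is a finite sum $\sum z_s\eta_s$ with $z_s\in H^d(G_k;\mathbb Z)$ and $\eta_s\in\mathcal K$. By Theorem A(4), every $\gamma(\Gamma)$ lies in $w^{-1}\sum\mathbb Z\eta_s$. ∎

**Proof of Corollary D.** Applying $r$ gives the first assertion. A finitely generated subgroup of a $\mathbb Q$-line is cyclic. So it suffices to see that each family lies in $G_k$, up to bounded index, and that its covolumes have rational ratios.

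In case 1 the ratios are clearly rational. An element $g$ of a commensurable lattice conjugates a Zariski dense subgroup of $\mathbf G(k)$ into $\mathbf G(k)$. So conjugation by $g$ is defined over $k$, and $g\in G_k$ because $\mathbf G$ is adjoint.

In case 2 the lattices lie in $\mathbf G(k)$ by definition, and they meet $G_k$ with index at most two. Their covolumes are rational multiples of the covolume of $\mathbf G(\mathcal O_k)$, by [Em, Theorem 1.3]. ∎

## 6. Proof of Theorem E

Let $N=[F:\mathbb Q]$ and $\mathbf G=\operatorname{Res}_{F/\mathbb Q}SL_n$, with $k=\mathbb Q$ and $\Gamma=SL_n(\mathcal O_F)$. Then $G_k=SL_n(F)$ and
$$X_u=(SU(n)/SO(n))^{r_1}\times SU(n)^{r_2}.$$

**Step 1: the denominator of $[\Gamma]$.** Put $W=\prod_{m=2}^nw_m(F)$. We show that $W[\Gamma]$ is integral, following Serre's use of congruence subgroups [Se].

Fix a prime $\ell$. Let $H\subset\mathbb Z_\ell^\times$ be the image of the cyclotomic character of $F$, an open subgroup. Then
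$$\operatorname{ord}_\ell w_m(F)=\min_{h\in H}\operatorname{ord}_\ell(h^m-1).$$
A single $h$ attains this minimum for all $m$. If $H$ is procyclic, take a topological generator. Otherwise $\ell=2$ and $H=\pm(1+2^b\mathbb Z_2)$ with $b\ge2$, and we take $h=-(1+2^b)$.

Let $D_F$ be the discriminant. By Chebotarev's theorem there is a prime $\mathfrak q\nmid2\ell D_F$ whose norm $q$ is $\ell$-adically close enough to $h$ that
$$\operatorname{ord}_\ell(q^m-1)=\operatorname{ord}_\ell w_m(F)\qquad(2\le m\le n).$$
Since $\mathfrak q$ is odd and unramified, the principal congruence subgroup of level $\mathfrak q$ is fine, by $(**)$. Its index divides $q^{n(n-1)/2}\prod_{m=2}^n(q^m-1)$. Hence $\operatorname{ord}_\ell o(\Gamma)\le\operatorname{ord}_\ell W$ for every $\ell$, as required.

**Step 2: the volume.** We use the Siegel volume formula in Prasad's normalization, in which $G_u$ has volume one [Pr, §§3.5–3.7]:
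$$\frac{\operatorname{vol}(\Gamma)}{\operatorname{vol}(X_u)}=\prod_{m=2}^n|D_F|^{m-1/2}\Big(\frac{(m-1)!}{(2\pi)^m}\Big)^N\zeta_F(m).$$
The functional equation gives
$$|\zeta_F^*(1-m)|=(\pi/2)^{d_m}|D_F|^{m-1/2}\Big(\frac{2\,(m-1)!}{(2\pi)^m}\Big)^N\zeta_F(m).$$
Therefore
$$\frac{\operatorname{vol}(\Gamma)}{\operatorname{vol}(X_u)}=\prod_{m=2}^n2^{d_m-N}\pi^{-d_m}|\zeta_F^*(1-m)|.\tag{7}$$

**Step 3: the top class of $X_u$.** On $SU(n)$, the product $x_2\cdots x_n$ has integral $\pm1$.

On $SU(n)/SO(n)$, let $\epsilon$ be the Euler class if $n$ is even, and let $\epsilon=1$ if $n$ is odd. Consider the spectral sequence of
$$SU(n)\to SU(n)/SO(n)\to BSO(n)$$
with coefficients in $\mathbb Z[1/2]$. For even $m$, the class $x_m$ transgresses to the Pontryagin class $\pm p_{m/2}$. For odd $m$ it transgresses to zero. The Pontryagin classes form a regular sequence, and the quotient by them is free with top generator $\epsilon$. So $E_\infty$ is this quotient tensored with the exterior algebra on the $x_m$ with $m$ odd.

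For odd $m$, the class $c^*x_m$ restricts to $2x_m$ on the fibre. Hence the integral class $\epsilon\prod_{m\text{ odd}}c^*x_m$, with $3\le m\le n$, generates top cohomology over $\mathbb Z[1/2]$. Its integral is $\pm2^s$, where $s\ge0$ depends only on $n$. For $n=2$, $\epsilon$ is the Euler class of the Hopf bundle, so $s=0$.

Take the product over the infinite places and apply $j$ and (5). In $H^d(SL_n(F);\mathbb R)$ we obtain
$$\varepsilon\cup\prod_{m=2}^n\prod_{\tau\in\Sigma_m}\tau^*b_m=\pm2^{sr_1}\frac{v}{\operatorname{vol}(X_u)}.\tag{8}$$
Here $\varepsilon$ is a possibly empty product of Euler classes of flat bundles, so it is integral.

**Step 4: evaluation.** By Lemma 4 and (3),
$$\tau^*b_m=e_m^{-1}\sum_ir(\tau\xi_{m,i})\,u_{m,i}.$$
The classes $u_{m,i}$ have odd degree, so
$$\prod_{\tau\in\Sigma_m}\tau^*b_m=\pm(\pi e_m)^{-d_m}R_m(F)\,u_{m,1}\cdots u_{m,d_m}.$$

Put $z=\varepsilon\prod_{m,i}u_{m,i}\in H^d(SL_n(F);\mathbb Z)$. Evaluate (8) on $W[\Gamma]$, using Theorem A and (7). This gives
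$$\langle z,W[\Gamma]\rangle=\pm2^{sr_1}\prod_{m=2}^n2^{d_m-N}e_m^{d_m}\,\frac{w_m(F)\,\zeta_F^*(1-m)}{R_m(F)} .$$
The left side is an integer, by Step 1. Since $r_1\le N$ and $d_m\le N$, the theorem holds with $C_n=2^s\prod_{m=2}^ne_m$.

For $n=2$ we have $s=0$, $e_2=2$ and $d_2=r_2$. The right side is then $\pm2^{-r_1}w_2(F)\zeta_F^*(-1)/R_2(F)$, which proves the last assertion. ∎
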